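\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\db}{\overline{\partial}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Nonexistence of Levi flat submanifolds]{Nonexistence of Levi flat submanifolds of small codimension with positive normal bundle in projective manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{32V40, 32F10, 32D15, 32W05}
\keywords{Levi flat submanifold, concave domain, extension of line bundles}

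\begin{abstract}
Let $X$ be any projective manifold and $M$ a compact generic $C^\infty$ Levi flat submanifold of $X$, whose leaves have dimension $p$ greater than their codimension $q\ge1$. We prove that no Hermitian metric on the normal bundle of the leaves is Griffiths positive along them. For $q=1$ this is the projective case of a conjecture of Brunella, proved by Biard and Iordan. The proof rests on a Hartogs theorem for line bundles which needs no curvature assumption on $X$. A bound on the codimension is necessary, since for every $p$ there are examples with $q=2p-1$.
\end{abstract}

\maketitle

\section{Introduction}

The search for a complex analogue of the Poincar\'e--Bendixson theorem led Camacho, Lins Neto and Sad \cite{CLS} to study compact sets which are invariant by a holomorphic foliation and avoid its singular points. The most regular candidates are the Levi flat submanifolds. Throughout this paper, a Levi flat submanifold of type $(p,q)$ of a complex manifold $X$ of dimension $n=p+q$ is a real submanifold $M$ of codimension $q\ge 1$ such that $TM+JTM=TX|_M$ and $TM\cap JTM$ is integrable. It is foliated by complex manifolds of dimension $p$, whose normal bundle $\cN$ has rank $q$.

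For $n\ge3$, compact Levi flat hypersurfaces of $\mathbb{CP}_n$ were excluded by Lins Neto \cite{LN} in the real analytic case and by Siu \cite{Siu00} in the smooth case. Submanifolds of higher codimension in compact Hermitian symmetric spaces were then treated by Ni and Wolfson \cite{NW} and by Brinkschulte \cite{Bri07}, again first in the real analytic and then in the smooth case. All these proofs use the curvature of the ambient space.

Brunella \cite{Bru} discovered that, for hypersurfaces, only the curvature of $\cN$ matters. He showed that $\cN$ cannot be positive along the leaves when $M$ is a compact real analytic Levi flat hypersurface of a compact K\"ahler manifold of dimension $\ge3$, and he conjectured the same for smooth $M$. The conjecture was proved by Biard and Iordan \cite{BI} (see also \cite{Bri19}), and its counterpart for codimension one foliations with ample normal bundle by Adachi and Brinkschulte \cite{AB}.

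In higher codimension, nonexistence is stated in \cite{Bri21} for all $p\ge2$ and all $q$, when $M$ is real analytic and $\det\cN$ is topologically trivial (Corollary 1.2 and the remark which ends the introduction there). Proposition \ref{example} below shows that this cannot hold without a restriction on $q$.

In this paper we prove Brunella's statement in every codimension $q<p$ and in every projective manifold: \emph{if $M$ is a compact $C^\infty$ Levi flat submanifold of type $(p,q)$ of a projective manifold and $p>q$, then $\cN$ is not Griffiths positive along the leaves} (Theorem \ref{main}).

For $q=1$ the complement of $M$ is strongly pseudoconvex, and vanishing theorems allow one to extend cohomology classes from $M$ to $X$. For $q\ge2$ it is only $q$-convex, and its cohomology in high degree is only known to be finite dimensional. The classical extension theorems across concave boundaries (see \cite{Siu74}) do not help, because they stop where the exhaustion ceases to be $q$-convex. Our main step shows that finiteness is enough: \emph{if the Levi form of a domain $U\subset X$ has more than $n/2$ negative eigenvalues, then every holomorphic line bundle on $U$ extends to $X$ after shrinking $U$} (Theorem \ref{hartogs}). The reason is that finite dimensional cohomology groups give modules of countable dimension over a polynomial ring, and these produce no obstruction in the Koszul complex of a very general point. The bound $n/2$ is the one which occurs in Hartshorne's conjectures on ample normal bundles \cite{Har}.

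We apply this to the real powers of $\det\cN$, which we first extend to a neighborhood of $M$ by weighted $L^2$ estimates. There are uncountably many powers and only countably many Chern classes on $X$, so some nonzero power is flat. As in \cite{Siu00}, \cite{Bru} and \cite{BI}, the maximum principle ends the proof.

\section{Preliminaries}

Let $X$ be a connected projective manifold of dimension $n$ with a K\"ahler form $\omega$, let $M$ be a compact connected $C^\infty$ Levi flat submanifold of type $(p,q)$, and let $\delta$ be the distance to $M$. We write $\partial_b,\db_b$ for the operators along the leaves and $\cL\rho$ for the Levi form of a function $\rho$. A smooth function or form is called \emph{negligible} if it vanishes to infinite order on $M$.

A smooth CR function on an open subset of $M$ has an extension whose $\db$ is negligible, and this extension is unique up to a negligible function \cite[Chapter 9]{Bog}. Extend in this way transverse coordinates $t_1,\dots,t_q$ of the Levi foliation to functions $w_j=t_j+iy_j$, and add holomorphic functions $z_1,\dots,z_p$ which are coordinates on the leaves. We call $(z,w)$ \emph{adapted coordinates}. In these coordinates $M=\{y=0\}$, and the complex structure of $X$ differs from the standard one by a negligible tensor.

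The vectors $\partial/\partial w_j$ form a frame of $\cN=T^{1,0}X|_M/T^{1,0}M$ which is holomorphic along the leaves. The transition matrices $\partial t'/\partial t$ are real and locally constant along the leaves. A Hermitian metric on $\cN$ is written $h_{z,t}(\xi)=\xi^*h\xi$. It is \emph{Griffiths positive along the leaves} if
\begin{equation}\label{grif}
\xi^*\left(\partial_{\bar v}h\,h^{-1}\,\partial_vh-\partial_v\partial_{\bar v}h\right)\xi>0
\end{equation}
for all nonzero $v\in T^{1,0}M$ and $\xi\in\C^q$. The condition is open in the $C^2$ topology, so we may take $h$ smooth. Cover $M$ by finitely many adapted charts and set $\psi_j=-\ln\det h$ in the $j$th chart. Then (\ref{grif}) gives
\begin{equation}\label{psi}
i\partial_b\db_b\psi_j>0,\qquad \db_b(\psi_j-\psi_k)=0.
\end{equation}

A domain $U\subset X$ with nonempty smooth boundary is called \emph{concave of order $p$} if the Levi form of its boundary has at least $p$ negative eigenvalues at each point. We shall use the following finiteness theorem.

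\begin{theorem}\label{finite}
Let $U$ be concave of order $p\ge1$, $q=n-p$, and let $E$ be a holomorphic vector bundle on $U$. Then $H^j(U,E)$ is finite dimensional for $j\le p-1$, and $H^j_c(U,E)$ is finite dimensional for $j\ge q+1$.
\end{theorem}

Indeed, $U$ is $q$-concave in the sense of Andreotti and Grauert, and the first assertion is \cite[Th\'eor\`eme 14]{AG}. Moreover $H^p(U,E)$ is Hausdorff by the separation theorem of Andreotti and Vesentini \cite{AV} (see also \cite{Ram}). Applying these two facts to $K_U\otimes E^*$, we get the second assertion from Serre duality \cite{Ser}.

\section{Concavity of the tubular neighborhoods of a Levi flat submanifold}

In this section and the next one we assume (\ref{grif}). The concavity of small tubes goes back to Griffiths \cite{Gri} for complex submanifolds. For Levi flat ones see \cite{Bru}, \cite[Proposition 1]{BI} and \cite[Proposition 3.1]{Bri21}. We need it in the following precise form.

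\begin{proposition}\label{tube}
On a neighborhood of $M$ there exist a smooth function $\rho$, comparable to $\delta^2$, and a smooth subbundle $W\subset T^{1,0}X$ of rank $p$ with $W|_M=T^{1,0}M$, such that for some $c>0$
\begin{equation}\label{conc}
\partial\rho(v)=0,\qquad \cL\rho(v)\le-c\rho|v|^2,\qquad v\in W.
\end{equation}
For small $\varepsilon>0$ the set $U=\{\rho<\varepsilon\}$ is a domain, concave of order $p$.
\end{proposition}

\begin{proof}
The real normal bundle of $M$ is the quotient of $\cN$ by the image of $TM$. Let $g$ be the quotient metric and $\rho$ the square of its norm, transported to $X$ by a tubular neighborhood map. In adapted coordinates
\[
\rho=g_{z,t}(y)+O(|y|^3),\qquad g_{z,t}(y)=\min_{x\in\R^q}h_{z,t}(x+iy).
\]
The minimum is attained at a vector $\xi=x+iy$ which is linear in $y$ and smooth in $(z,t)$. At the points of $M$, the form $\cL\rho$ is semipositive with kernel $T^{1,0}M$.

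We first construct $W$ in a chart. We compute with the standard complex structure, since this only causes negligible errors. For $v'\in\C^p$ let
\[
v=\left(v',\,-h^{-1}(\partial_{v'}h)\,\xi\right)\in\C^p\times\C^q .
\]
Fix a point $P=(z^0,w^0)$, $w^0=t^0+iy^0$, and put $x^0=w^0-\xi(P)\in\R^q$. The functions
\[
\rho_1(z,w)=g_{z,t^0}(y),\qquad \sigma(z,w)=h_{z,t^0}(w-x^0)
\]
satisfy $\rho_1\le\sigma$, with equality at $P$. Hence $\partial\rho_1=\partial\sigma$ and $\cL\rho_1\le\cL\sigma$ at $P$. By the choice of $v$ and by (\ref{grif}), we have at this point
\[
\partial\sigma(v)=0,\qquad
\cL\sigma(v)=\xi^*\left(\partial_{v'}\partial_{\bar v'}h-\partial_{\bar v'}h\,h^{-1}\partial_{v'}h\right)\xi\le-c_1|y^0|^2|v'|^2 .
\]
The difference $\rho-\rho_1$ is a combination, with smooth coefficients, of cubic monomials in $y$ and $t-t^0$. These affine functions are $O(|y^0|)$ at $P$, and so are their derivatives in the direction $v$ when $|v'|=1$. Therefore, for $|v'|=1$,
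\[
\partial\rho(v)=O(|y|^3),\qquad \cL\rho(v)\le-c_1|y|^2+O(|y|^3).
\]

Let $v_1,\dots,v_p$ be the fields given by a basis of $\C^p$ and put $e_j=\partial/\partial w_j$. Replace all these fields by their $(1,0)$ parts for the structure of $X$. The functions $\ell_j=\partial\rho(e_j)$ vanish on $M$, and $\ell=\Lambda y$ with a smooth matrix $\Lambda$ which equals $-ig$ on $M$, hence is invertible near $M$. So we can write $\partial\rho(v_k)=\sum_jb_{kj}\ell_j$ with smooth $b_{kj}=O(|y|^2)$. The fields $v_k-\sum_jb_{kj}e_j$ annihilate $\partial\rho$. This correction changes the Levi form by $O(|y|^3)$, because $\cL\rho(v_k,e_j)=O(|y|)$. The corrected fields thus span a bundle satisfying (\ref{conc}) near $M$.

Now choose a smooth splitting $T^{1,0}X=W_0\oplus W_1$ near $M$ with $W_0|_M=T^{1,0}M$. Each local bundle is the graph of a map $B:W_0\to W_1$ vanishing on $M$. For $v\in W_0$, the condition $\partial\rho(v+Bv)=0$ is affine in $B$. The function $B\mapsto\cL\rho(v+Bv)$ is convex, since $\cL\rho$ is positive on $W_1$ near $M$. So we may patch the maps $B$ by a partition of unity.

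Finally $U$ is a ball bundle over $M$, and (\ref{conc}) shows that it is concave of order~$p$.
\end{proof}

\section{Weighted estimates for the $\db$-equation}

We fix $U=\{\rho<\varepsilon\}$ as in Proposition \ref{tube}. On $U\setminus M$ set
\[
\tau=\ln\rho,\qquad \varphi=\tau-\ln(\ln\varepsilon-\tau),\qquad \lambda=1+\frac1{\ln\varepsilon-\tau}.
\]
The map $\varphi:U\setminus M\to\R$ is proper, $d\varphi=\lambda\,d\tau$ and $d\lambda=(\lambda-1)^2d\tau$. As in \cite{AV} and \cite[Section 4]{Bri21}, we use a non-K\"ahler metric which makes the unfavorable eigenvalues small.

\begin{lemma}\label{metric}
Suppose $p\ge3$. There is a complete Hermitian metric $\gamma$ on $U\setminus M$ such that $\omega\le\gamma\le C\lambda^2\rho^{-1}\omega$, the norm $|d\gamma|_\gamma$ is bounded, and the sum of any $n-2$ eigenvalues of $i\partial\db\varphi$ with respect to $\gamma$ is at most $-c/4$.
\end{lemma}

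\begin{proof}
Let $\eta=i\sum_{j=1}^q\vartheta_j\wedge\bar\vartheta_j$, where $(\vartheta_j)$ is a local orthonormal frame of the $(1,0)$-forms annihilating $W$. Since $\partial\rho|_W=0$ and $|\partial\rho|^2\le C\rho$, we have $i\partial\tau\wedge\db\tau\le C\eta/\rho$. The terms of $\cL\rho$ mixing $W$ and $W^\perp$ are $O(\sqrt\rho)$. So (\ref{conc}) and the Cauchy--Schwarz inequality give $i\partial\db\tau\le i\partial\db\rho/\rho\le-\frac c2\omega+C\eta/\rho$, and
\begin{equation}\label{levi}
i\partial\db\varphi\le-\frac c2\lambda\,\omega+C_1\lambda^2\frac\eta\rho .
\end{equation}
Put $\gamma=\lambda\omega+A\lambda^2\eta/\rho$ with $A\ge1$. With respect to $\gamma$, the right side of (\ref{levi}) has $p$ eigenvalues equal to $-c/2$ and $q$ eigenvalues at most $C_1/A$. By the minimax principle, a sum of $n-2$ eigenvalues of $i\partial\db\varphi$ is at most $-(p-2)c/2+qC_1/A$. We fix $A$ so large that this is at most $-c/4$.

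We have $|d\tau|_\gamma\le C/\lambda$. Hence $|d\varphi|_\gamma$ and $|d\ln\lambda|_\gamma$ are bounded, and in particular $\gamma$ is complete. To bound $d\gamma$ it remains to prove $|d\eta|_\gamma\le C\rho/\lambda^2$. Clearly $|\vartheta_j|_\gamma\le\sqrt\rho/\lambda$. The pull-back of $\vartheta_j$ to each leaf is zero, so the restriction of $d\vartheta_j$ to $W\oplus\overline W$ is $O(\sqrt\rho)$. Each of the other components of $d\vartheta_j$ contains a factor $\vartheta_k$ or $\bar\vartheta_k$. Thus $|d\vartheta_j|_\gamma\le C\sqrt\rho/\lambda$, which gives the bound.
\end{proof}

\begin{proposition}\label{solve}
Suppose $p\ge3$. Let $f$ be a negligible $\db$-closed $(0,2)$-form on a neighborhood of $\overline U$. Then $f=\db u$ on $U$ for a form $u\in L^2_{loc}(U)$ such that $|u|\,\delta^{-2n}$ is integrable near $M$.
\end{proposition}

\begin{proof}
We use the metric $\gamma$ and the weight $e^{-N\varphi}$. The Bochner--Kodaira--Nakano identity for Hermitian metrics \cite[Chapter VII, \S1]{Dem} and the Cauchy--Schwarz inequality give, for smooth $(0,2)$-forms $v$ with compact support in $U\setminus M$,
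\[
\frac32\left(\|\db v\|^2+\|\db^*v\|^2\right)\ge N\left\langle[i\partial\db\varphi,\Lambda_\gamma]v,v\right\rangle-C_n\sup|d\gamma|^2_\gamma\,\|v\|^2 .
\]
On $(0,2)$-forms, the eigenvalues of $[i\partial\db\varphi,\Lambda_\gamma]$ are the opposites of the sums of $n-2$ eigenvalues of $i\partial\db\varphi$. By Lemma \ref{metric} we get $\|v\|^2\le\|\db v\|^2+\|\db^*v\|^2$ for large $N$. Fix such an $N\ge2n+1$. Since $\gamma$ is complete, every $\db$-closed $(0,2)$-form of finite norm is the $\db$ of a form of finite norm \cite[Chapter VIII, \S\S3--4]{Dem}.

We have $e^{-N\varphi}=\rho^{-N}(\ln\varepsilon-\tau)^N$ and $dV_\gamma\le C\lambda^{2n}\rho^{-n}dV_\omega$, so $f$ has finite norm. Let $u$ be a solution of finite norm on $U\setminus M$. Near $M$ we have $\omega\le\gamma\le C\omega/\rho$, hence $|u|^2_\omega\,\rho^{1-N}$ is integrable there for $dV_\omega$. This gives the stated integrability. In particular $|u|/\delta$ is integrable near $M$, and cutting off at distance $r\to0$ from $M$ shows that $\db u=f$ holds on all of $U$.
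\end{proof}

\begin{lemma}\label{trace}
Let $F\in L^1_{loc}(U)$ satisfy $\db F=\beta-u$, where $\beta$ is smooth and $|u|\,\delta^{-2n}$ is integrable near $M$. Then there is $G\in C^1(M)$ such that $\db_bG=\beta|_{T^{0,1}M}$.
\end{lemma}

\begin{proof}
Take holomorphic coordinates $\zeta$ near a point of $M$ and a cut-off function $\kappa$ equal to $1$ near this point. By the Bochner--Martinelli formula, we have there
\[
F=S-\sum_jB_j*(\kappa u_j),\qquad B_j(\zeta)=c_n\bar\zeta_j/|\zeta|^{2n},
\]
with $S$ smooth. Let $m_r$ be a standard mollifier of radius $r$. For $k=0,1$ we have $|D^k(B_j*m_r)(\zeta)|\le C|\zeta|^{1-2n-k}$, uniformly in $r$. Also $\delta(\zeta)\le C|x-\zeta|$ for $x\in M$. By dominated convergence, $F*m_r$ and its first derivatives converge locally uniformly on $M$. Let $G$ be the limit. On $M$,
\[
|u*m_r|\le C\int_{\{\delta\le Cr\}}|u|\,\delta^{-2n}\longrightarrow0,
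\]
so $\db_bG=\beta|_{T^{0,1}M}$.

For $x\in M$, the mean of $|B_j(x'-\zeta)-B_j(x-\zeta)|$ over the ball $|x'-x|<r$ is at most $C|x-\zeta|^{1-2n}$ and tends to $0$ with $r$. So the mean of $|F-G(x)|$ over this ball tends to $0$. It follows that $G$ does not depend on the coordinates.
\end{proof}

\begin{corollary}\label{alpha}
Suppose $p\ge3$. There exist a smooth $\db$-closed $(0,1)$-form $\alpha$ on $U$ and $G\in C^1(M)$ such that $\alpha|_{T^{0,1}M}=\db_b(\psi_j-G)$ in each chart.
\end{corollary}

\begin{proof}
Let $\hat\psi_k$ be any smooth extension of $\psi_k$, and $c_{jk}$ an extension of the CR function $\psi_j-\psi_k$ with $\db c_{jk}$ negligible. With a partition of unity $(\kappa_k)$ near $M$, put $\tilde\psi_j=\sum_k\kappa_k(c_{jk}+\hat\psi_k)$. This function extends $\psi_j$. By uniqueness of the extensions, $\tilde\psi_j-\tilde\psi_l-c_{jl}$ is negligible. So $\tilde\alpha=\sum_j\kappa_j\db\tilde\psi_j$, which we extend smoothly to $X$ after shrinking its domain, differs from each $\db\tilde\psi_j$ by a negligible form. In particular $\db\tilde\alpha$ is negligible.

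Let $u$ be given by Proposition \ref{solve} for $f=\db\tilde\alpha$. The form $\tilde\alpha-u$ is $\db$-closed on $U$. Smooth forms and $L^2_{loc}$ forms give the same Dolbeault cohomology, so $\tilde\alpha-u=\alpha+\db F$ with $\alpha$ smooth and $F\in L^2_{loc}(U)$. We conclude by Lemma \ref{trace} with $\beta=\tilde\alpha-\alpha$.
\end{proof}

\section{Extension of line bundles from concave domains}

In this section $U\subset X$ is any domain which is concave of order $p$, with $p>q=n-p$.

Embed $X$ in a projective space. Let $Y$ be either $X$ or an irreducible hypersurface of $X$, and let $d=\dim Y$. Choose a linear form $x_0$ which does not vanish identically on $Y$, and let $R$ be the ring of regular functions on $Y\setminus\{x_0=0\}$. By Noether normalization, there are regular functions $f_1,\dots,f_d$ on $X\setminus\{x_0=0\}$ such that $R$ is finite over the polynomial ring $A=\C[f_1,\dots,f_d]$.

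We consider sheaves $\cF$ on an open set $\Omega\subset X$ which are either invertible or the quotient of an invertible sheaf by an invertible subsheaf. Let $\mathcal C^{0,j}$ be the sheaf of smooth $(0,j)$-forms. Then $\mathcal C^{0,\bullet}\otimes_{\cO}\cF$ is a fine resolution of $\cF$. In the second case this holds because it is the quotient of a Dolbeault complex by another one. Set
\[
\cE^j(\Omega,\cF)=\varinjlim_k\Gamma\left(\Omega,\mathcal C^{0,j}\otimes\cF(k)\right),\qquad
\cD^j(\Omega,\cF)=\varinjlim_k\Gamma_c\left(\Omega,\mathcal C^{0,j}\otimes\cF(k)\right),
\]
where the maps are multiplication by $x_0$. With $\db$, these are complexes of $A$-modules. Theorem \ref{finite} and the long exact sequences show that the following modules have at most countable dimension over $\C$:
\begin{enumerate}
\item[(a)] $H^j(\cD(U,\cF))$ for $j\ge q+1$;
\item[(b)] $H^j(\cE(U,\cF))$ for $j\le q$, if $\cF$ is invertible;
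\item[(c)] $H^j(\cE(U,\cF))$ for $j\le q-1$, if $\cF$ is a quotient.
\end{enumerate}
The hypothesis $q\le p-1$ is used in (b) and (c). By Serre's vanishing theorem and GAGA we also have
\begin{enumerate}
\item[(d)] $H^0(\cE(X,\cO_Y))=R$, and $H^j(\cE(X,\cO_Y))=0$ for $j\ge1$.
\end{enumerate}

Let $K_j=\Lambda^j\C^d$. For $a\in\C^d$ let $\iota_a$ be the contraction with $(f_1-a_1,\dots,f_d-a_d)$. We say that $a$ is \emph{regular} for an $A$-module $Q$ if the Koszul complex $(Q\otimes_\C K_\bullet,\iota_a)$ is exact in all degrees $\ge1$.

\begin{lemma}\label{generic}
If $Q$ has at most countable dimension, every point outside a countable union of algebraic hypersurfaces of $\C^d$ is regular for $Q$.
\end{lemma}

\begin{proof}
The module $Q$ is the increasing union of a sequence of finitely generated submodules $Q_l$. For each $l$ there is a nonzero $P_l\in A$ such that $Q_l[1/P_l]$ is free over $A[1/P_l]$. The Koszul homology of $Q_l$ is $\operatorname{Tor}^A_j(Q_l,A/\mathfrak m_a)$, which vanishes for $j\ge1$ when $P_l(a)\ne0$. Homology commutes with direct limits.
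\end{proof}

For a complex $(C^\bullet,\db)$ of $A$-modules, we consider $\nabla=\iota_a-\db$ on $C^\bullet\otimes K_\bullet$, with the usual signs which make $\iota_a$ and $\db$ anticommute. An element of degree $-r$ and \emph{length} at most $m$ is a sum $g=g_0+\dots+g_m$ with $g_j\in C^j\otimes K_{j+r}$. The next lemma is the diagram chase familiar from division problems \cite{Hor}.

\begin{lemma}\label{short}
Let $g$ have degree $-r\le0$ and length at most $m$, with $m\ge1$, and suppose $\nabla g\in C^0\otimes K_\bullet$. If $a$ is regular for $H^m(C)$, there is $e$ of degree $-r-1$ such that $g'=g-\nabla e$ has length at most $m-1$ and $g'_0-g_0\in\iota_a(C^0\otimes K_{r+1})$. If $H^m(C)=0$, we can take $e$ of length at most $m-1$.
\end{lemma}

\begin{proof}
We have $\db g_m=0$ and $\iota_ag_m=\db g_{m-1}$. So the class of $g_m$ in $H^m(C)\otimes K_{m+r}$ is a Koszul cycle, hence a boundary. This means that $g_m=\iota_ae'-\db e''$, with $e'\in C^m\otimes K_{m+r+1}$, $\db e'=0$ and $e''\in C^{m-1}\otimes K_{m+r}$. If $H^m(C)=0$ we take $e'=0$. For $e=e'+e''$ we get $g'=g_0+\dots+g_{m-1}-\iota_ae''$.
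\end{proof}

We apply it to the weights of Andersson \cite{And}. Let $x\in U\setminus\{x_0=0\}$ be a smooth point of $Y$ at which $f=(f_1,\dots,f_d)$ is a system of coordinates of $Y$, and let $a=f(x)$. Suppose that $\cF\simeq\cO_Y$ near $x$. Let $\kappa$ be a cut-off function, equal to $1$ near $x$, whose support is so small that it contains no other point of $Y\cap f^{-1}(a)$. With the standard basis $(\epsilon_j)$ of $\C^d$, put
\[
s=\sum_j\frac{\bar f_j-\bar a_j}{|f-a|^2}\,\epsilon_j,\qquad s'=s\wedge\sum_{k\ge0}(\db s)^k,\qquad g=\kappa-\db\kappa\wedge s'.
\]
Since $\nabla s=1-\db s$, we have $\nabla s'=1$ and hence $\nabla g=0$. The form $g$ is smooth on a neighborhood of $Y$. So it defines an element of degree $0$,
\begin{equation}\label{weight}
g\in\cD^\bullet(U,\cF)\otimes K_\bullet,\qquad \nabla g=0,\qquad g_0(x)=1 .
\end{equation}
Lemma \ref{short} does not change the value $g_0(x)$, because $f(x)=a$.

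\begin{proposition}\label{section}
Every holomorphic line bundle $L$ on $U$ has a nonzero meromorphic section.
\end{proposition}

\begin{proof}
Take $Y=X$ and $\cF=L$. By Lemma \ref{generic} and Baire's theorem, we can choose $x\in U$ as above so that $a=f(x)$ is regular for all the modules in (a) and (b). Start from (\ref{weight}). Repeated use of Lemma \ref{short} in $\cD(U,L)$ reduces the length of $g$ to $q$. We then forget the support condition and use Lemma \ref{short} in $\cE(U,L)$ to reduce the length to $0$. The result satisfies $\db g_0=0$ and $g_0(x)\ne0$. It is a meromorphic section of $L$ with poles on $\{x_0=0\}$.
\end{proof}

\begin{proposition}\label{dense}
Let $Y$ be $X$ or an irreducible hypersurface of $X$. Let $Z$ be a nonempty reduced analytic hypersurface of $U$ such that $Z\subset Y$ and $Z\ne Y\cap U$. Then $Z$ is not Zariski dense in $Y$.
\end{proposition}

\begin{proof}
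Suppose that it is. Then the restriction map $R\to H^0(\cE(U,\cO_Z))$ is injective. By (c), its cokernel $Q$ has at most countable dimension. Let $\cF=\mathcal I_Z/\mathcal I_Y$ be the kernel of $\cO_Y\to\cO_Z$ on $U$. The set $(Y\cap U)\setminus Z$ is open in $Y$ and nonempty, and $\cF=\cO_Y$ there. Choose $x$ in this set as above, so that $a=f(x)$ is regular for $Q$, for the modules (a) of $\cF$ and for the modules (c) of $\cO_Z$.

Start from (\ref{weight}) and reduce the length of $g$ to $q$ in $\cD(U,\cF)$. As $g$ has compact support, its image under $\cF\to\cO_Y$ extends by zero to an element of $\cE^\bullet(X,\cO_Y)\otimes K_\bullet$. By (d) and Lemma \ref{short}, we have in this complex
\[
g=P+\nabla b,\qquad P\in R,\quad P(x)=1,
\]
where $b$ has degree $-1$ and length at most $q-1$.

Now restrict to $Z$. The image of $g$ is zero, so $\nabla b=-P$ in $\cE^\bullet(U,\cO_Z)\otimes K_\bullet$. By (c) and Lemma \ref{short}, we can reduce the length of $b$ to $0$ in this complex. We obtain
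\[
b_0\in H^0(\cE(U,\cO_Z))\otimes K_1,\qquad \iota_ab_0=-P .
\]
The image of $b_0$ in $Q\otimes K_1$ is a Koszul cycle, hence a boundary. So $b_0=\iota_ae+b'$ with $b'\in R\otimes K_1$, and $P=-\iota_ab'$ in $R$. This gives $P(x)=0$, a contradiction.
\end{proof}

\begin{theorem}\label{hartogs}
Let $X$ be a connected projective manifold of dimension $n$ and $U\subset X$ a domain which is concave of order $p>n/2$. Then:
\begin{enumerate}
\item Every irreducible analytic hypersurface of $U$ is the intersection of $U$ with an algebraic hypersurface of $X$.
\item For every holomorphic line bundle $L$ on $U$ and every open set $U'\Subset U$, there is a holomorphic line bundle on $X$ which is isomorphic to $L$ on $U'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Z$ be an irreducible hypersurface of $U$. By Proposition \ref{dense} for $Y=X$, it lies in an irreducible algebraic hypersurface $Y$. It has the same dimension as $Y$, so it is Zariski dense in $Y$. A second application of Proposition \ref{dense} gives $Z=Y\cap U$.

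By Proposition \ref{section}, $L$ is the bundle of a divisor $\sum m_jZ_j$ of $U$. Only finitely many $Z_j$ meet $U'$, and $Z_j=Y_j\cap U$ by (1). The corresponding finite sum $\sum m_jY_j$ defines the required bundle on $X$.
\end{proof}

\section{Nonexistence of Levi flat submanifolds}

\begin{theorem}\label{main}
Let $X$ be a projective manifold and $M\subset X$ a compact $C^\infty$ Levi flat submanifold of type $(p,q)$, with $p>q\ge1$. Then the normal bundle $\cN$ of the Levi foliation has no Hermitian metric of class $C^2$ which is Griffiths positive along the leaves.
\end{theorem}

\begin{proof}
We may assume that $X$ and $M$ are connected. If $p=2$, then $M$ is a smooth Levi flat hypersurface of a compact K\"ahler threefold, and the statement is \cite[Theorem 2]{BI}. So let $p\ge3$ and suppose that the metric exists. Take $U$ from Proposition \ref{tube}, take $\alpha$ and $G$ from Corollary \ref{alpha}, and put $U'=\{\rho<\varepsilon/2\}$.

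For $s\in\R$, let $L_s$ be the trivial smooth line bundle on $U$ with the holomorphic structure $\db+s\alpha$. By Theorem \ref{hartogs}, $L_s$ is isomorphic on $U'$ to a holomorphic line bundle $F_s$ on $X$. Since $H^2(X,\mathbb Z)$ is countable, there are $s\ne s'$ with $c_1(F_s)=c_1(F_{s'})$. By the $\partial\db$-lemma, $F_s\otimes F_{s'}^{-1}$ has a Hermitian metric of curvature zero. So $L_r|_{U'}$ has such a metric for $r=s-s'\ne0$. Write $|1|^2=e^{-\theta}$ for this metric, with $\theta\in C^\infty(U')$.

Locally $\alpha=\db b$, and $e^{-rb}$ is a holomorphic frame of $L_r$. Thus $\theta+2r\operatorname{Re}b$ is pluriharmonic. On the other hand, $b-\psi_j+G$ is holomorphic along the leaves by Corollary \ref{alpha}. It follows that
\[
\Phi=\operatorname{Re}G-\frac{\theta}{2r}
\]
is continuous on $M$, smooth along the leaves, and satisfies $i\partial_b\db_b\Phi=i\partial_b\db_b\psi_j$. By (\ref{psi}), $\Phi$ is strictly plurisubharmonic on every leaf. This is impossible at a point where $\Phi$ is maximal on $M$.
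\end{proof}

We finally show that the condition $p>q$ cannot be replaced by $p\ge2$. For $p=1$ the following construction is the classical flat circle bundle over a hyperbolic Riemann surface.

\begin{proposition}\label{example}
For every $p\ge1$, some projective manifold contains a compact real analytic Levi flat submanifold of type $(p,2p-1)$ for which $\cN$ is Griffiths positive along the leaves and $\det\cN$ is topologically trivial.
\end{proposition}

\begin{proof}
Let $\mathbb B$ be the unit ball of $\C^p$ and $\Gamma\subset PU(p,1)$ a torsion free cocompact lattice \cite{Bor}. Let $\mathbb F$ be the manifold of pairs $(\ell,\Pi)$, where $\Pi$ is a hyperplane of $\C^{p+1}$ and $\ell\subset\Pi$ is a line. It has dimension $2p-1$. The Hermitian form of signature $(p,1)$ defines an antiholomorphic involution $(\ell,\Pi)\mapsto(\Pi^\perp,\ell^\perp)$. Its fixed set $S$ is a maximal totally real submanifold, identified with the set $\partial\mathbb B$ of isotropic lines. Put
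\[
X=(\mathbb B\times\mathbb F)/\Gamma,\qquad M=(\mathbb B\times S)/\Gamma .
\]
The manifold $X$ is projective, because $\mathbb B/\Gamma$ is projective and the relative anticanonical bundle is ample on the fibers. The submanifold $M$ is Levi flat of type $(p,2p-1)$, and $\cN$ is induced by $\C\otimes TS$. Since $\Gamma$ preserves the orientation of $S$, the bundle $\det\cN$ is topologically trivial.

Let $\chi$ be the standard contact form of $S=\partial\mathbb B$ and $P(z,\zeta)=(1-|z|^2)/|1-\langle z,\zeta\rangle|^2$. For $T\in PU(p,1)$ we have
\[
T^*\chi=\mu_T\chi,\qquad P(Tz,T\zeta)\,\mu_T(\zeta)=P(z,\zeta),\qquad
\mu_T(\zeta)=\lim_{z\to\zeta}\frac{1-|Tz|^2}{1-|z|^2}.
\]
So $P$ times the Levi metric is an invariant metric $h'$ on $\cN'=\C\otimes\ker\chi$, and $h''=P^2|\chi|^2$ is an invariant metric on $\cN/\cN'$. The subbundle $\cN'$ is constant along each leaf $\mathbb B\times\{\zeta\}$. There the curvatures of $h'$ and $h''$ are $\Theta\otimes\mathrm{Id}$ and $2\Theta$, where $\Theta=-i\partial\db\ln(1-|z|^2)>0$.

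Choose a smooth splitting $\cN\simeq\cN'\oplus\cN/\cN'$ on $M$. Using the metric $\nu^2h'\oplus h''$ amounts to keeping $h'\oplus h''$ and multiplying the off-diagonal term of $\db_b$ by $\nu$. As $\nu\to0$, the leafwise curvature tends uniformly to that of the direct sum. So it is Griffiths positive for small $\nu>0$.
\end{proof}

\begin{remark}
For $p=1$ in Proposition \ref{example}, the functions $\psi_j-\psi_k$ are real analytic, so Corollary \ref{alpha} holds with no estimate on a small tube $U$. The proof of Theorem \ref{main} then shows that some $L_s$ does not extend to $X$. Thus the hypothesis $p>n/2$ of Theorem \ref{hartogs} cannot be weakened to $p\ge n/2$.
\end{remark}

\begin{remark}
Two questions are not settled here. Theorem \ref{main} and Proposition \ref{example} do not cover the types $(p,q)$ with $p\le q\le2p-2$. Also, Section 5 uses polynomials in an essential way, and for $q\ge2$ we do not know whether Theorem \ref{main} holds in compact K\"ahler manifolds which are not projective.
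\end{remark}

\end{document}
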